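\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,mathtools}
\usepackage{hyperref}

\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\Ff}{\mathfrak{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{On chain conditions for pseudo-effective polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every sequence of pseudo-effective polytopes of log canonical pairs of fixed dimension, with DCC coefficients and nef Cartier testing divisors, has an increasing subsequence. This proves the DCC conjecture of Han and Li without its bigness assumption, and also excludes infinite antichains. The same holds for nef Weil divisors on $\epsilon$-log canonical pairs. The two settings cannot be merged: for big and nef Weil divisors on canonical fourfolds with a reduced log canonical boundary, the pseudo-effective thresholds fail the ACC.
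\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We work over $\mathbb{C}$. Given a projective log pair $(X,\Delta)$ and $\Rr$-Cartier divisors $H_1,\ldots,H_m$ on $X$, their \emph{pseudo-effective polytope} (PE-polytope) is
\[
P(X,\Delta;H_1,\ldots,H_m)\coloneqq\Big\{t\in\Rr^m_{\ge0}\ \Big|\ K_X+\Delta+\sum t_iH_i\text{ is pseudo-effective}\Big\}.
\]
For one big divisor $H$ this is a half-line, whose endpoint is the \emph{pseudo-effective threshold} $\tau(X,\Delta;H)$.

\medskip

Fujita \cite{Fuj92,Fuj96} predicted that, in fixed dimension, the thresholds of ample divisors on smooth varieties are finite away from zero, and that they satisfy the ascending chain condition (ACC) when a reduced simple normal crossing boundary is allowed. Both statements are theorems of Di Cerbo \cite{DC16,DC17}. Han and Li extended them to two singular settings:
\begin{enumerate}
\item[(A)] $(X,\Delta)$ is $\epsilon$-lc, and the testing divisors are big and nef Weil divisors;
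\item[(B)] $(X,\Delta)$ is lc, and the testing divisors are big and nef Cartier divisors.
\end{enumerate}
For coefficients satisfying the descending chain condition (DCC), they proved the ACC for thresholds in both settings \cite[Theorems 1.3 and 1.4]{HL17}. They proved the DCC for PE-polytopes in setting (A) \cite[Theorem 1.6]{HL17}, and conjectured it in setting (B). The later papers \cite{HL18,Li18} describe the accumulation points of the thresholds of a single divisor.

\medskip

Our main result is stronger than this conjecture. For $\Ii\subseteq\Rr_{\ge0}$, put
\[
\begin{split}
\mathcal P_{n,m}(\Ii)\coloneqq\{&P(X,\Delta;H_1,\ldots,H_m)\mid \dim X=n,\ (X,\Delta)\text{ is lc},\ \Delta\in\Ii,\\
&H_i=\textstyle\sum_j\mu_{ij}H_{ij}\text{ with }\mu_{ij}\in\Ii\text{ and }H_{ij}\text{ nef Cartier}\}.
\end{split}
\]
No divisor is required to be big, so a member of this set may be empty. By a \emph{polyhedron} we mean a finite intersection of closed half-spaces.

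\begin{theorem}\label{thm:main}
Fix positive integers $n,m$ and a DCC set $\Ii\subseteq\Rr_{\ge0}$.
\begin{enumerate}
\item Every sequence $P_1,P_2,\ldots$ in $\mathcal P_{n,m}(\Ii)$ has a subsequence with
\[
P_{k_1}\subseteq P_{k_2}\subseteq P_{k_3}\subseteq\cdots.
\]
\item Every member of $\mathcal P_{n,m}(\Ii)$ is a polyhedron, and so is the closure of the union of any increasing sequence of members. These polyhedra are rational if the closure of $\Ii$ is contained in $\Qq$.
\end{enumerate}
\end{theorem}

Part (1) says that $\mathcal P_{n,m}(\Ii)$ is well-quasi-ordered by inclusion. The following is an immediate consequence, and its first assertion contains the conjecture of Han and Li.

\begin{corollary}
The set $\mathcal P_{n,m}(\Ii)$ satisfies the DCC under inclusion. It contains no infinite set of pairwise incomparable members, and each of its subsets has only finitely many minimal members.
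\end{corollary}

The same conclusion holds in setting (A), again without bigness. This strengthens \cite[Theorems 1.3, 1.5 and 1.6]{HL17}.

\begin{theorem}\label{thm:eps}
Fix positive integers $n,m$, a real number $\epsilon>0$ and a DCC set $\Ii\subseteq[0,1]$. Consider all $P=P(X,\Delta;H_1,\ldots,H_m)$, where $(X,\Delta)$ is $\epsilon$-lc of dimension $n$, $\Delta\in\Ii$, and the $H_i$ are nef $\Qq$-Cartier Weil divisors.
\begin{enumerate}
\item Each $P$ is a polyhedron, and every sequence of them has an increasing subsequence.
\item If $\Ii$ is finite and $\delta>0$, there are only finitely many sets $P\cap[\delta,+\infty)^m$.
\end{enumerate}
\end{theorem}

After a log resolution, the variety in setting (B) is smooth. So (A) and (B) have a natural common generalization: $X$ is $\epsilon$-lc, $(X,\Delta)$ is lc, and the testing divisors are Weil. The examples $\Pp(1,1,k)$ of \cite[Example 3.1]{HL17} do not rule this out, since their minimal log discrepancies tend to zero. We show that it fails, even for a single divisor, a reduced boundary and $\epsilon=1$.

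\begin{theorem}\label{thm:counter}
For every $n\ge4$ there are $\Qq$-factorial projective toric $n$-folds $X_k$ with canonical singularities, reduced divisors $\Delta_k$ with $(X_k,\Delta_k)$ lc, and big and nef Weil divisors $H_k$, such that $\tau(X_k,\Delta_k;H_k)$ is strictly increasing in $k$.
\end{theorem}

Theorem \ref{thm:eps} follows the strategy of \cite{HL17}: boundedness of Fano varieties puts the equations of the facets in a DCC set. This is not available for lc pairs, where the normalized equations can vary densely (Example \ref{ex:slopes}). For Theorem \ref{thm:main} we treat the testing divisors as nef parts of generalized pairs, as in \cite{HL17}, and let the coefficients be affine functions of the parameters, as in \cite{HLQ17}. The ACC theorems of \cite{BZ16} then show that limits of PE-polytopes are polyhedral. The main new step is Proposition \ref{prop:enlarge}. It uses a bounded complement on the fibre of a Mori fibre space to enlarge a PE-polytope until it contains a prescribed nearby point, while almost preserving a prescribed inequality. This allows an induction on the number of parameters.

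\medskip

Limits and chain conditions for log canonical threshold polytopes were studied in \cite{LM11,HLQ17}, and finiteness of antichains is modelled on Maclagan's theorem for monomial ideals \cite{Mac01}. Polyhedrality for one fixed pair was known in many cases; see for instance \cite[Proposition 4.2]{HL17} and \cite{Hu17}. We do not know whether examples as in Theorem \ref{thm:counter} exist in dimension two or three.

\section{Preliminaries}

Closures, finite unions, sums and products of DCC subsets of $\Rr_{\ge0}$ are DCC, and so is the set of all finite sums of elements of such a set. We use this without comment. Outside the term ``PE-polytope'', a \emph{polytope} is compact and convex.

\subsection{Generalized pairs}
We use generalized pairs $(Y,B+M)$ as in \cite[\S4]{BZ16}, and abbreviate generalized lc to \emph{g-lc}. The nef part always comes with an expression $M=\sum\mu_jM_j$, where $\mu_j\ge0$ and the $M_j$ are nef Cartier divisors on a resolution of $Y$. We use the same letters for their pullbacks to higher models and their push-forwards to $Y$. The \emph{coefficients} of $B+M$ are the coefficients of $B$ together with the $\mu_j$. If $Y$ is $\Qq$-factorial, then by the negativity lemma, lowering coefficients does not lower generalized log discrepancies. A g-lc pair restricts to a g-lc pair on a general fibre of a contraction \cite[Remark 4.2]{BZ16}.

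\begin{theorem}[{\cite[Theorems 1.5 and 1.6]{BZ16}}]\label{thm:BZ}
Fix $n$ and a DCC set $\Lambda\subseteq\Rr_{\ge0}$. Consider projective varieties $Y$ of dimension at most $n$, and $B+M$ with coefficients in $\Lambda$.
\begin{enumerate}
\item For $Y$ $\Qq$-factorial and klt, the numbers $\sup\{c\mid (Y,cB+cM)\text{ is g-lc}\}$ form an ACC set.
\item If $(Y,B+M)$ is g-lc, $K_Y+B+M\equiv0$, and no $M_j$ is numerically trivial on the resolution, then the coefficients of $B+M$ lie in a finite set depending only on $n$ and $\Lambda$.
\end{enumerate}
\end{theorem}

\subsection{Mori fibre spaces}
A \emph{Mori fibre space} is a contraction $Y\to Z$ of projective varieties such that $Y$ is $\Qq$-factorial and klt, $\dim Z<\dim Y$, $\rho(Y/Z)=1$, and $-K_Y$ is ample over $Z$. We write $\deg$ for the intersection number with a contracted curve; it is well defined up to a positive factor. If $X\dashrightarrow Y$ is a birational contraction from a $\Qq$-factorial variety, the degree of a divisor on $X$ means that of its push-forward. Since contracted curves cover $Y$, pseudo-effective divisors have nonnegative degree.

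We call $B+M$ \emph{admissible} on $Y$ if $(Y,B+M)$ is g-lc and $\deg(K_Y+B+M)\le0$. Lowering coefficients preserves admissibility.

\begin{lemma}[cf. {\cite[Lemma 4.4]{BZ16}}]\label{lem:mmp}
Let $(X,B)$ be a projective $\Qq$-factorial dlt pair, and let $M$ be a nonnegative combination of nef Cartier divisors on $X$. If $K_X+B+M$ is not pseudo-effective, there are a birational contraction $X\dashrightarrow Y$ and a Mori fibre space $Y\to Z$ such that $\deg(K_X+B+M)<0$, and the generalized log discrepancies of $(Y,B_Y+M)$ are at least the log discrepancies of $(X,B)$.
\end{lemma}

\begin{proof}
Take an ample $\Qq$-divisor $A$ with $K_X+B+M+A$ not pseudo-effective. As $B+M+A$ is $\Rr$-linearly equivalent to a klt boundary, some $(K_X+B+M+A)$-MMP ends with a Mori fibre space \cite[Corollary 1.3.3]{BCHM10}. Regard $M+A$ as the nef part. Generalized log discrepancies do not decrease along this MMP. Dropping $A$ at the end neither lowers them nor raises the degree.
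\end{proof}

\begin{lemma}\label{lem:gap}
Fix $n$ and a DCC set $\Lambda\subseteq\Rr_{\ge0}$. There are $\delta=\delta(n,\Lambda)\in(0,1)$ and $C_0=C_0(n)\ge1$ such that the following holds on every Mori fibre space $Y\to Z$ with $\dim Y\le n$.
\begin{enumerate}
\item If $B+M$ has coefficients in $\Lambda$ and $(1-\delta)(B+M)$ is admissible, then $B+M$ is admissible.
\item If $B+M$ is admissible and $\deg M_j>0$, then $\mu_j\le C_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $B+M$ with coefficients in $\Lambda$, let $c$ be the supremum of all $c'$ such that $c'(B+M)$ is admissible. We claim that the finite values of $c$ form an ACC set. Either $c$ is a threshold as in Theorem \ref{thm:BZ}(1), or $(Y,cB+cM)$ is g-lc and $\deg(K_Y+cB+cM)=0$. Suppose that $c_1<c_2<\cdots$ are of the second kind. Since $\deg K_Y<0$, in the $k$-th example some component of $B$ or some $M_j$ has positive degree and a positive coefficient $a_k\in\Lambda$. Restrict to a general fibre, discard the numerically trivial $M_j$, and apply Theorem \ref{thm:BZ}(2) to the DCC set $\bigcup_k c_k\Lambda$. It follows that the $c_ka_k$ lie in a finite set. This is impossible, because $(a_k)$ has a nondecreasing subsequence.

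An ACC set misses $[1-\delta,1)$ for some $\delta>0$, which gives (1). It is also bounded above, which gives (2) when the claim is applied to $M_j$ alone with $\Lambda=\{1\}$.
\end{proof}

\subsection{Boundedness of Fano varieties and of complements}

\begin{theorem}[{\cite[Theorem 1.1]{Bir21}}]\label{thm:BAB}
For fixed $n$ and $\epsilon>0$, the $\epsilon$-lc Fano varieties of dimension at most $n$ form a bounded family.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.10]{Bir19}}]\label{thm:compl}
Given positive integers $n$ and $k$, there is a multiple $N$ of $k$ with the following property. Let $F$ be a klt Fano variety of dimension at most $n$, and let $(F,B+M)$ be g-lc, with coefficients in $\frac1k\Zz$ and $-(K_F+B+M)$ nef. Then there is $\Gamma\ge0$ such that $(F,B+\Gamma+M)$ is g-lc and $N(K_F+B+\Gamma+M)\sim0$. In particular, $N\Gamma$ is integral.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.4]{Che23}}]\label{thm:uniform}
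Fix $n$ and $v^0\in\Rr_{>0}^{a+b}$. In the smallest rational affine subspace containing $v^0$, there is a neighbourhood $U$ of $v^0$ with the following property. Let $S$ be a normal quasi-projective variety of dimension at most $n$, let $B_1,\ldots,B_a$ be effective Weil divisors on $S$, and let $M_1,\ldots,M_b$ be Cartier divisors on a resolution, nef over $S$. If $(S,\sum v_iB_i+\sum v_{a+j}M_j)$ is g-lc for $v=v^0$, then it is g-lc for all $v\in U$.
\end{theorem}

We combine the last two theorems in the manner of the decomposable complements of \cite{HLS19,Che23}.

\begin{lemma}\label{lem:compl}
Fix $n$ and a finite set $J\subseteq\Rr_{\ge0}$. There is $\gamma>0$ with the following property. Let $Y\to Z$ be a Mori fibre space with $\dim Y\le n$ and general fibre $F$, and let $B+M$ be admissible with coefficients in $J$. Then there is $\Gamma\ge0$ on $F$, all of whose nonzero coefficients are at least $\gamma$, such that $(F,B|_F+\Gamma+M|_F)$ is g-lc and $K_F+B|_F+\Gamma+M|_F\equiv0$.
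\end{lemma}

\begin{proof}
Collect the terms of $B|_F$, and those of $M|_F$, that have the same coefficient. This writes $B|_F+M|_F=B(v^0)+M(v^0)$, where $B(v)=\sum v_iB_i$ and $M(v)=\sum v_{a+j}M_j$, and the positive vector $v^0$ depends only on $J$. Some $B_i$ or $M_j$ may be zero.

Let $A$ be a very ample multiple of $-K_F$. As $\rho(Y/Z)=1$ and $F$ is klt Fano, each $B_i$ and each $M_j$ is $\Qq$-linearly equivalent on $F$ to a multiple of $A$. Write $-(K_F+B(v)+M(v))\sim_\Rr r(v)A$. Let $S$ be the normal affine cone over $(F,A)$. It is obtained from the total space $\pi\colon T\to F$ of $\mathcal O_F(-A)$ by contracting the zero section $E$, and
\[
K_T+\pi^*B(v)+(1-r(v))E+\pi^*M(v)\sim_\Rr0.
\]
So the induced generalized pair on $S$ is g-lc if and only if $(F,B(v)+M(v))$ is g-lc and $r(v)\ge0$.

By Theorem \ref{thm:uniform} in dimension at most $n+1$, there is a convex combination $v^0=\sum_{l\ge1} a_lv^l$, depending only on $n$ and $J$, such that $a_l>0$ and each $v^l$ is a positive rational vector satisfying these two conditions. Theorem \ref{thm:compl} gives a divisor $\Gamma_l$ for each $v^l$, with $N\Gamma_l$ integral for some $N=N(n,J)$. Take $\Gamma=\sum a_l\Gamma_l$ and $\gamma=\min_l a_l/N$.
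\end{proof}

\section{Increasing subsequences of pseudo-effective polytopes}

\subsection{Affine families}
The induction requires a class of polytopes that is stable under slicing.

\begin{definition}
Let $\Omega$ be a polytope, and let $\Lambda\subseteq\Rr_{\ge0}$ be a closed DCC set containing $0$ and $1$. A \emph{family} $\Xx\in\Ff_n(\Omega,\Lambda)$ consists of a smooth projective variety $X$ of dimension at most $n$ and divisors
\[
B(t)=\sum b_j(t)D_j,\qquad M(t)=\sum\mu_j(t)M_j\qquad(t\in\Omega).
\]
Here $\sum D_j$ is a reduced simple normal crossing divisor, the $M_j$ are nef Cartier divisors on $X$, and $b_j\colon\Omega\to[0,1]$ and $\mu_j\colon\Omega\to\Rr_{\ge0}$ are affine functions whose values at the vertices of $\Omega$ lie in $\Lambda$. We put
\[
L(t)\coloneqq K_X+B(t)+M(t),\qquad P(\Xx)\coloneqq\{t\in\Omega\mid L(t)\text{ is pseudo-effective}\}.
\]
\end{definition}

The set $P(\Xx)$ is compact and convex. If $p=\sum y_iv_i$ is a convex combination of the vertices of $\Omega$, the coefficients at $p$ lie in the closed DCC set $\Lambda_p\coloneqq\sum y_i\Lambda$. Hence restriction to a polytope $\Omega'\subseteq\Omega$ maps $\Ff_n(\Omega,\Lambda)$ into some $\Ff_n(\Omega',\Lambda')$. If $\Omega,\Omega'$ are rational and $\Lambda\subseteq\Qq$, we may take $\Lambda'\subseteq\Qq$.

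\medskip

For $t\in\Omega\setminus P(\Xx)$, Lemma \ref{lem:mmp} applied to $L(t)$ gives a Mori fibre space on which $B(t)+M(t)$ is admissible. Any positive multiple $\ell$ of the affine function $s\mapsto\deg L(s)$ is called a \emph{wall at $t$}. Thus
\[
\ell(t)<0,\qquad \ell\ge0\text{ on }P(\Xx).
\]
For $p\in\Omega$ and $0<\theta<1$, let $\Omega(p,\theta)\coloneqq p+\theta(\Omega-p)$. It is a neighbourhood of $p$ in $\Omega$. Every affine function $f\ge0$ on $\Omega$ satisfies
\begin{equation}\label{eq:near}
f(t)\ge(1-\theta)f(p)\qquad\text{for all }t\in\Omega(p,\theta).
\end{equation}

\begin{lemma}\label{lem:star}
Let $p\in\Omega$, $\delta=\delta(n,\Lambda_p)$, $\Xx\in\Ff_n(\Omega,\Lambda)$ and $t\in\Omega(p,\delta)$. If $t\notin P(\Xx)$, then every wall $\ell$ at $t$ satisfies $\ell(p)\le0$. Consequently, if the half-open segment $(p,t]$ meets $P(\Xx)$, then $t\in P(\Xx)$.
\end{lemma}

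\begin{proof}
On the Mori fibre space defining $\ell$, the divisor $(1-\delta)(B(p)+M(p))$ is admissible by \eqref{eq:near}. Lemma \ref{lem:gap}(1) gives $\ell(p)\le0$. As $\ell(t)<0$, the function $\ell$ is negative on $(p,t]$.
\end{proof}

All limits of compact sets below are taken in the Hausdorff metric.

\begin{lemma}\label{lem:poly}
If $\Xx_k\in\Ff_n(\Omega,\Lambda)$ and the sets $P(\Xx_k)$ are nonempty and converge to $Q$, then $Q$ is a polytope. In particular, every nonempty $P(\Xx)$ is a polytope.
\end{lemma}

\begin{proof}
Fix $p\in Q$, and take $\delta$ as in Lemma \ref{lem:star}. Let $e\in Q\setminus\{p\}$ be close to $p$, and choose $e_k\in P(\Xx_k)$ converging to $e$. For large $k$ we have $e_k\in\Omega(p,\delta/2)\setminus\{p\}$, so $2e_k-p\in P(\Xx_k)$ by Lemma \ref{lem:star}. Hence $2e-p\in Q$, and $e$ is not an extreme point of $Q$. So the extreme points of the compact convex set $Q$ have no accumulation point, and they are finite in number.
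\end{proof}

\subsection{Enlarging a pseudo-effective polytope}

\begin{proposition}\label{prop:enlarge}
Let $\Omega$ be a simplex and $p\in\Omega$. There are $\theta\in(0,1)$ and $C>0$, depending only on $n,\Omega,\Lambda,p$, with the following property. If $\Xx\in\Ff_n(\Omega,\Lambda)$ and $\ell$ is a wall at a point $t\in\Omega(p,\theta)\setminus P(\Xx)$, then there is $\Xx'\in\Ff_n(\Omega,\Lambda)$ such that
\[
P(\Xx)\cup\{p\}\ \subseteq\ P(\Xx')\ \subseteq\ \{s\in\Omega\mid\ell(s)\ge C\ell(p)\}.
\]
\end{proposition}

\begin{proof}
Write $p=\sum y_iv_i$ in terms of the vertices of $\Omega$, and let $y$ be the least positive $y_i$. Put $\delta=\delta(n,\Lambda_p)$ and $\theta=\delta/2$.

\medskip
\noindent\emph{Step 1. We round the coefficients up to a finite set} (compare \cite{HLS19}).
Set $\bar0=0$. If $a\in\Lambda$ lies in $((1+\theta)^{i-1},(1+\theta)^i]$ with $i\in\Zz$, let $\bar a$ be the largest element of $\Lambda$ in that interval. Then $a\le\bar a\le(1+\theta)a$, and $\bar a\le1$ if $a\le1$. Since $\Lambda\setminus\{0\}$ has a least element, a bounded interval contains only finitely many numbers $\bar a$.

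For a coefficient function $f$ of $\Xx$, let $\bar f$ be the affine function whose value at $v_i$ is $\overline{f(v_i)}$ if $y_i>0$, and $f(v_i)$ if $y_i=0$. Then
\begin{equation}\label{eq:round}
0\le\bar f(s)-f(s)\le y^{-1}\big(\bar f(p)-f(p)\big)\qquad\text{for all }s\in\Omega.
\end{equation}
Moreover $f(t)\ge(1-\theta)f(p)\ge(1-\delta)\bar f(p)$ by \eqref{eq:near}.

Let $\bar B(s),\bar M(s)$ be the rounded divisors, and let $Y\to Z$ be the Mori fibre space defining $\ell$. By the last inequality and Lemma \ref{lem:gap}(1), $\bar B(p)+\bar M(p)$ is admissible on $Y$. Let $M^*$ be obtained from $\bar M(p)$ by dropping the $M_j$ of degree zero. By Lemma \ref{lem:gap}(2), the coefficients of $\bar B(p)+M^*$ are at most $C_0$. So they lie in a finite set $J$ depending only on $n,\Omega,\Lambda,p$.

\medskip
\noindent\emph{Step 2. We construct $\Xx'$.}
Let $V$ be a log resolution of $(X,\sum D_j)$ that maps to $Y$. Let $F\subseteq Y$ and $V_F\subseteq V$ be the fibres over a very general point of $Z$. A subscript $F$ on a boundary will denote its push-forward to $Y$ restricted to $F$. Lemma \ref{lem:compl} gives $\Gamma\ge0$ on $F$, with nonzero coefficients at least $\gamma=\gamma(n,J)$, such that
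\begin{equation}\label{eq:CY}
(F,\bar B_F(p)+\Gamma+M^*|_F)\text{ is g-lc},\qquad K_F+\bar B_F(p)+\Gamma+M^*|_F\equiv0.
\end{equation}
Take a log resolution $g\colon W\to F$ of the union of the supports of $\Gamma$ and of all the $\bar B_F(s)$, such that $g$ factors through $V_F$. Define $B'(s)$ on $W$ as follows. The $g$-exceptional divisors and the strict transforms of the components of $\Gamma$ have coefficient $1$. Every other prime divisor has the coefficient that it has in $\bar B_F(s)$. Let $M'(s)$ be the pullback of $\bar M(s)$ to $W$. These data form a family $\Xx'\in\Ff_n(\Omega,\Lambda)$, with $L'(s)=K_W+B'(s)+M'(s)$.

\medskip
\noindent\emph{Step 3. We check the inclusions.}
If $s\in P(\Xx)$, the pullback of $L(s)$ to $W$ is pseudo-effective. Indeed, this holds at the finitely many vertices of $P(\Xx)$ because $F$ is very general, and then on $P(\Xx)$ by convexity. By adjunction this pullback has the form $K_W+B_W(s)+M(s)|_W$. The coefficients of $B_W(s)$ are at most $1$ since $(X,B(s))$ is lc, and $g_*B_W(s)=B_F(s)$ since $X\dashrightarrow Y$ extracts no divisor. Thus $B_W(s)\le B'(s)$. As $M'(s)-M(s)|_W$ is nef, $s\in P(\Xx')$.

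Similarly, the pullback of \eqref{eq:CY} reads $K_W+B_W^++M^*|_W\equiv0$ with $B^+_W\le B'(p)$. So $p\in P(\Xx')$.

Finally, fix an ample divisor $A$ on $F$. For a divisor $D$ on $F$, put $\deg D=D\cdot A^{\dim F-1}$. On divisors restricted from $Y$ this is a positive multiple of the earlier degree, so after rescaling $\ell$ we may assume that $\ell(s)=\deg L(s)$. Let $\bar\ell$ be the same function for the rounded divisors. Then $\ell(p)\le\bar\ell(p)\le0$, and $\deg\Gamma=-\bar\ell(p)$. For $s\in P(\Xx')$, using \eqref{eq:round}, we obtain
\begin{align*}
0\le L'(s)\cdot(g^*A)^{\dim F-1}&\le\bar\ell(s)+\gamma^{-1}\deg\Gamma\\
&\le\ell(s)+y^{-1}\big(\bar\ell(p)-\ell(p)\big)-\gamma^{-1}\bar\ell(p)\\
&\le\ell(s)-C\ell(p),
\end{align*}
where $C=\max\{y^{-1},\gamma^{-1}\}$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:main} and Theorem \ref{thm:eps}}

\begin{theorem}\label{thm:family}
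Every sequence $\Xx_k\in\Ff_n(\Omega,\Lambda)$ has a subsequence along which the sets $P(\Xx_k)$ increase.
\end{theorem}

We prove this by induction on $\dim\Omega$, for all $\Lambda$ at once. The induction hypothesis is first used to remove the error term in Proposition \ref{prop:enlarge}.

\begin{lemma}\label{lem:limit}
Let $\Omega$ be a simplex of dimension $d\ge1$, and assume Theorem \ref{thm:family} for polytopes of dimension less than $d$. Let $\Xx_k\in\Ff_n(\Omega,\Lambda)$, and let $\ell_k$ be a wall of $\Xx_k$ at $t_k$. Suppose that $t_k\to p$, and that $\ell_k$ converges to an affine function $\lambda$ with $\lambda(p)=0$. Then for infinitely many $k$ there is $\Xx_k'\in\Ff_n(\Omega,\Lambda)$ with
\[
P(\Xx_k)\cup\{p\}\subseteq P(\Xx'_k)\subseteq\{\lambda\ge0\}.
\]
\end{lemma}

\begin{proof}
For large $k$, let $\Xx_k'$ be given by Proposition \ref{prop:enlarge}, and put $P_k'=P(\Xx_k')$. Let $U=\Omega(p,\delta)$ be as in Lemma \ref{lem:star}. By the assumption, we may pass to a subsequence such that $P_k'\cap\Phi$ increases for every facet $\Phi$ of $U$. A point $s'\in P_k'\cap\partial U$ then lies in $P_l'$ for all $l\ge k$, so
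\[
\lambda(s')=\lim_l\ell_l(s')\ge C\lim_l\ell_l(p)=0.
\]
Now let $s\in P_k'\setminus\{p\}$, and let $s'\ne p$ be the last point of $U$ on the ray from $p$ through $s$. Then $s'\in P'_k$. This follows from convexity if $s'\in[p,s]$, because $p\in P_k'$, and from Lemma \ref{lem:star} otherwise. Since $\lambda(p)=0$, the number $\lambda(s)$ is a positive multiple of $\lambda(s')\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:family}]
The case where $\Omega$ is a point is clear. Let $\Omega\subseteq\Rr^d$ have dimension $d\ge1$. By triangulating $\Omega$ and taking successive subsequences, we may assume that it is a simplex. Put $P_k=P(\Xx_k)$. We may assume that $\emptyset\ne P_k\ne\Omega$ for all $k$.

Let $\Ww_k$ be the set of walls $\ell$ of $\Xx_k$ at points within distance $1/k$ of $P_k$, normalized by $\max_\Omega|\ell|=1$. Then
\begin{equation}\label{eq:cut}
P_k=\{s\in\Omega\mid\ell(s)\ge0\text{ for all }\ell\in\Ww_k\}.
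\end{equation}
Indeed, if $s\notin P_k$, join $s$ to a point of $P_k$, and take a wall at a point of this segment just outside $P_k$. This wall is negative at $s$. After passing to a subsequence, $P_k$ converges to a polytope $Q$ (Lemma \ref{lem:poly}), and the closures of the $\Ww_k$ converge to a compact set $\Ww$ of nonzero affine functions.

We claim that
\begin{equation}\label{eq:claim}
\text{each $\lambda\in\Ww$ is nonnegative on $P_k$ for all large $k$.}
\end{equation}
Otherwise, consider only those $k$ for which this fails. Choose $\ell_k\in\Ww_k$ converging to $\lambda$, with $\ell_k$ a wall at $t_k$. We may assume that $t_k\to p$. As $\ell_k$ is negative at $t_k$ and nonnegative at a point within distance $1/k$ of $t_k$, we have $\lambda(p)=0$. Lemma \ref{lem:limit} now gives a contradiction.

Put $Q^\circ=\{s\in\Omega\mid\lambda(s)>0\text{ for all }\lambda\in\Ww\}$. This set is open in $\Omega$.

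\medskip

Suppose first that $Q^\circ=\emptyset$. By the minimax theorem for $\Omega$ and the convex hull of $\Ww$, some convex combination $\sum a_i\lambda_i$, with $a_i>0$ and $\lambda_i\in\Ww$, is nonpositive on $\Omega$. By \eqref{eq:claim}, $P_k\subseteq\Omega\cap\{\lambda_1=0\}$ for large $k$. This polytope has dimension less than $d$, and we conclude by induction.

\medskip

Suppose now that $Q^\circ\ne\emptyset$. By \eqref{eq:cut}, each point of $Q^\circ$ lies in $P_k$ for all large $k$. Hence $Q^\circ\subseteq Q$ and $\dim Q=d$. By \eqref{eq:claim}, each $\lambda\in\Ww$ is nonnegative on $Q$, so the interior of $Q$ is contained in $Q^\circ$.

Let $\Phi$ be a facet of $Q$ not contained in $\partial\Omega$. A point in the relative interior of $\Phi$ is interior to $\Omega$ but not to $Q$, so it is not in $Q^\circ$. Thus some $\lambda\in\Ww$ vanishes at this point, and $\lambda\ge0$ is the inequality of $\Phi$. There are finitely many facets, so \eqref{eq:claim} gives $P_k\subseteq Q$ for large $k$.

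By induction, we may pass to a subsequence such that $P_k\subseteq Q$ and $P_k\cap\Phi$ increases for every facet $\Phi$ of $Q$. Fix $k$. A vertex of $P_k$ on $\partial Q$ lies in $P_l$ for all $l\ge k$. A vertex in the interior of $Q$ lies in $Q^\circ$, hence in $P_l$ for all large $l$. Since $P_k$ has finitely many vertices, $P_k\subseteq P_l$ for all large $l$. This yields the required subsequence.
\end{proof}

\begin{lemma}\label{lem:rat}
In Lemma \ref{lem:poly}, suppose that $\Omega\subseteq\Rr^d$ is rational, $\Lambda\subseteq\Qq$ and $\dim Q=d$. Then $Q$ is rational.
\end{lemma}

\begin{proof}
If countably many hyperplanes cover a facet of $Q$, one of them contains it. So it is enough to show that each $p\in\partial Q$ lies on a rational hyperplane. Triangulate $\Omega$ by rational simplices. We may assume that $p$ is interior to a $d$-simplex $\sigma$ of the triangulation.

Choose $t_k\in\sigma\setminus P(\Xx_k)$ converging to $p$, and normalized walls $\ell_k$ at $t_k$. Along a subsequence, $\ell_k\to\lambda\ne0$. We have $\lambda(p)=0$, because $p$ is also a limit of points of $P(\Xx_k)$. Lemma \ref{lem:limit} gives a family $\Xx'$ over $\sigma$, with rational coefficient functions, such that $p\in P(\Xx')\subseteq\{\lambda\ge0\}$. Take a wall of $\Xx'$ at a point of $\{\lambda<0\}$ close to $p$. It is a multiple of a nonzero rational affine function, and it vanishes at $p$ by Lemma \ref{lem:star}.
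\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Replace $X$ by a log resolution, $\Delta$ by its strict transform plus the reduced exceptional divisor, and the $H_{ij}$ by their pullbacks. This changes the pullback of $K_X+\Delta+\sum t_iH_i$ by an effective exceptional divisor, so it does not change the PE-polytope $P$. We may assume that $1\in\Ii$.

Choose an integer $T$ such that $Ta>C_0$ for every positive $a\in\Ii$. For $s\in\Rr^m_{\ge0}$, put $\hat s_i=\min\{s_i,T\}$. We claim that $s\in P$ implies $\hat s\in P$. If not, apply Lemma \ref{lem:mmp} to $K_X+\Delta+\sum\hat s_iH_i$. By Lemma \ref{lem:gap}(2), $\deg H_i=0$ whenever $\hat s_i=T$. Then $K_X+\Delta+\sum s_iH_i$ has negative degree as well, a contradiction.

Let $\Omega=[0,2T]^m$. Since the $H_i$ are nef, the claim gives
\[
P=(P\cap\Omega)+\Rr^m_{\ge0},
\]
and $P\supseteq[T,2T]^m$ unless $P$ is empty. Moreover $P\cap\Omega=P(\Xx)$ for a family $\Xx\in\Ff_n(\Omega,\Lambda)$, where $\Lambda$ is the closure of $\{0\}\cup\Ii\cup2T\Ii$. So (1) follows from Theorem \ref{thm:family}.

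If $P_k$ is an increasing sequence of nonempty members, the closure of its union is $Q+\Rr^m_{\ge0}$, where $Q=\lim(P_k\cap\Omega)$ has dimension $m$. Thus (2) follows from Lemmas \ref{lem:poly} and \ref{lem:rat}; a constant sequence gives the assertion for a single member.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eps}]
After a small $\Qq$-factorialization, we may assume that $X$ is $\Qq$-factorial. For $t\in\Rr^m_{\ge0}\setminus P$, apply Lemma \ref{lem:mmp} with $B=\Delta$ and $M=\sum t_iH_i$. Then $Y$ is $\epsilon$-lc, so a general fibre $F$ of $Y\to Z$ is an $\epsilon$-lc Fano variety. By Theorem \ref{thm:BAB}, $F$ has a very ample divisor $A$ such that the positive integer $c=-K_F\cdot A^{\dim F-1}$ is at most $c_0=c_0(n,\epsilon)$. Intersecting with $A^{\dim F-1}$ gives an affine function
\begin{equation}\label{eq:wall}
\ell(s)=\sum d_is_i+(\beta-c),\qquad \ell(t)<0,\qquad\ell\ge0\text{ on }P,
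\end{equation}
where $d_i\in\Zz_{\ge0}$ and $\beta$ is a finite sum of elements of $\Ii$. So all $m+1$ coefficients of $\ell$ lie in a fixed DCC set, and these functions cut out $P$ in $\Rr^m_{\ge0}$. By Dickson's lemma, only finitely many of them are minimal for the coefficientwise order. Hence $P$ is a polyhedron.

Suppose that a sequence $P_k$ has no increasing subsequence. We use a standard argument from the theory of well-quasi-orders. By Ramsey's theorem, we may assume that for all $k<l$ there is $t_{kl}\in P_k\setminus P_l$. Let $\ell_{kl}$ be the function \eqref{eq:wall} for $P_l$ and $t_{kl}$. For $k<l<r$ we have $\ell_{kl}(t_{lr})\ge0>\ell_{lr}(t_{lr})$. So one of the coefficients of $\ell_{kl}$ is larger than the corresponding coefficient of $\ell_{lr}$. By Ramsey's theorem for triples, we may assume that it is always the same one. It then strictly decreases along $\ell_{12},\ell_{23},\ldots$, which contradicts the DCC. This proves (1).

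If $t\in[\delta,+\infty)^m$, then $\ell(t)<0$ forces $d_i<c_0/\delta$ and $\beta<c_0$. For $\Ii$ finite this leaves finitely many functions $\ell$, which proves (2).
\end{proof}

The next example shows why this short argument does not extend to lc pairs.

\begin{example}\label{ex:slopes}
Let $a,b$ be coprime positive integers, and let $X$ be the toric surface with rays $\pm e_1,\pm e_2$ and $-(a,b)$. It is a weighted blow-up of $\Pp^1\times\Pp^1$. Let $H_1,H_2$ be the pullbacks of the two rulings, and let $\Delta$ be the sum of the invariant divisors of $-e_1$ and $-e_2$. Then $K_X+\Delta+t_1H_1+t_2H_2$ is pseudo-effective if and only if there are $z_i\in[1,t_i]$ with $a(t_1-z_1)+b(t_2-z_2)\ge1$. Hence
\[
P(X,\Delta;H_1,H_2)=\Big\{t_1\ge1,\ t_2\ge1,\ \frac{at_1+bt_2}{a+b+1}\ge1\Big\}.
\]
The numbers $a/(a+b+1)$ are dense in $[0,1]$. Nevertheless, these polyhedra increase with $a$ and $b$, in agreement with Theorem \ref{thm:main}.
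\end{example}

\section{Failure of the ACC for Weil divisors}

\subsection{Marked polytopes}
Let $z_0,\ldots,z_3$ be the coordinates of $\Rr^4$, and let $N\simeq\Zz^4$ be the lattice of integral linear forms. We write $df$ for the linear part of an affine function $f$. Define $\pi\colon N\to\Zz^2$ by $\pi(z_0)=(1,0)$ and $\pi(z_j)=(0,1)$ for $j=1,2,3$, and put $N_1=\ker\pi\simeq\Zz^2$. For $x\in\Qq^4$, let $q(x)$ be the positive integer such that $u\mapsto u(x)$ maps $N_1$ onto $\frac1{q(x)}\Zz/\Zz$.

A \emph{facet function} of a four-dimensional rational polytope $Q$ is an affine function that is nonnegative on $Q$, vanishes on a facet, and has primitive linear part in $N$. We call $Q$ \emph{canonical} if its facet functions have integer constant terms, and the linear parts $u_i$ of those vanishing at any one vertex satisfy
\begin{equation}\label{eq:can}
c_i\ge0,\quad\sum c_iu_i\in N\setminus\{0\}\quad\Longrightarrow\quad\sum c_i\ge1.
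\end{equation}
Fix
\[
\varphi_1=1+z_0-z_1-z_2-z_3,\qquad\varphi_2=4-z_0,
\]
and put $h(Q)=\max_Q\min\{\varphi_1,\varphi_2\}$.

\begin{definition}
A \emph{marked polytope} is a canonical polytope $Q$, together with $f_0,\ldots,f_3$, such that $\varphi_1,\varphi_2,f_0,\ldots,f_3$ are distinct facet functions and the following conditions hold.
\begin{enumerate}
\item[(a)] There is a vertex $x$ at which the vanishing facet functions are exactly $f_0,\ldots,f_3$. We write $[x,x^+]$ for the edge $Q\cap\{f_1=f_2=f_3=0\}$.
\item[(b)] There is a basis $\alpha,\beta$ of $\Zz^2$ with $\pi(df_0)=\alpha$ and $\pi(df_j)=\beta$ for $j=1,2,3$.
\item[(c)] The origin is interior to the convex hull of $d\varphi_1,d\varphi_2,df_1,df_2,df_3$.
\item[(d)] The point $o$ defined by $f_1=f_2=f_3=\varphi_1-\varphi_2=0$ satisfies
\[
0<f_0(o)<f_0(x^+)-\frac2{q(x)}.
\]
\end{enumerate}
\end{definition}

By (c), the five linear forms satisfy a unique linear relation up to scale, and its coefficients are positive. So $o$ is well defined, and by (d) it lies on $[x,x^+]$. The relation gives an identity
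\[
\theta_1\varphi_1+\theta_2\varphi_2+c_1f_1+c_2f_2+c_3f_3=\varphi_1(o),\qquad\theta_i,c_j>0,\quad\theta_1+\theta_2=1.
\]
Therefore $o$ is the only point of $Q$ at which the maximum $h(Q)$ is attained.

\medskip

We now cut off $o$ by three integral half-spaces that depend on a large integer $r$. The new edge has length of order $1/r$, while the new denominator is at least of order $r^2$. This is what allows the construction to be repeated.

\begin{proposition}\label{prop:cut}
For every marked polytope $Q$ there is a marked polytope $Q'\subseteq Q$ with $h(Q')<h(Q)$.
\end{proposition}

\begin{proof}
\emph{Step 1. The construction.}
Put $q=q(x)$. By (d), there are $\eta_1,\eta_2,\eta_3\in\frac1q\Zz$ with
\[
f_0(o)<\eta_3,\qquad\eta_1=\eta_2=\eta_3+\tfrac1q<f_0(x^+).
\]
Choose $w_j\in N_1$ with $w_j(x)+\eta_j\in\Zz$. After adding an element of $qN_1$ to $w_2$, we may assume that $w_2-w_1$ and $df_2-df_1$ are linearly independent. For a positive integer $C$, put
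\[
e_j=f_0+w_j-w_j(x)-\eta_j+C(f_1+f_2+f_3)\qquad(j=1,2,3).
\]
These affine functions have integer coefficients. The forms $df_1-df_3$ and $df_2-df_3$ are a basis of $N_1\otimes\Qq$, so there are constants $c_{jk}$ with
\[
e_j=f_0+\sum_{k=1}^3c_{jk}f_k-\eta_j.
\]
In particular $e_j(x^+)>0$. As $f_1+f_2+f_3>0$ at every vertex other than $x$ and $x^+$, we can fix $C$ so that the $e_j$ are positive at all vertices of $Q$ except $x$. For an integer $r\gg0$, set
\[
g_j=e_j+rf_j,\qquad Q'=Q\cap\{g_1\ge0,\ g_2\ge0,\ g_3\ge0\}.
\]
Since $g_3(o)=f_0(o)-\eta_3<0$, we have $h(Q')<h(Q)$. We will show that $Q'$ is marked by $(f_0',f_1',f_2',f_3')=(f_3,g_1,g_2,g_3)$. Note that
\[
\pi(dg_j)=\alpha+(3C+r)\beta.
\]
So the $dg_j$ are primitive, and (b) holds. Condition (c) holds for $r\gg0$, because $dg_j/r\to df_j$.

\medskip
\noindent\emph{Step 2. $Q'$ is canonical.}
The polytope $Q'$ agrees with $Q$ near $x^+$, so it has dimension four. Its facet functions are among the $g_j$ and those of $Q$. The $g_j$ are positive on every facet of $Q$ not containing $x$. In particular, $\varphi_1$ and $\varphi_2$ remain facet functions.

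Near a vertex where no $g_j$ vanishes, $Q'$ agrees with $Q$. At any other vertex, the vanishing facet functions are among $f_0,\ldots,f_3,g_1,g_2,g_3$. So their linear parts $u_i$ map under $\pi$ to $\alpha$, $\beta$ or $\alpha+(3C+r)\beta$. Let $u=\sum c_iu_i\in N\setminus\{0\}$ with $c_i\ge0$, and write $\pi(u)=a\alpha+b\beta$ with $a,b\in\Zz_{\ge0}$. If $a>0$, then $\sum c_i\ge a\ge1$. If $a=0$, only the $u_i$ mapping to $\beta$ occur, and $\sum c_i=b\ge1$. This proves \eqref{eq:can}.

\medskip
\noindent\emph{Step 3. The new edge.}
Use the coordinates $f_0$ and $y_k=rf_k$ for $k=1,2,3$. The equation $g_j=0$ becomes $f_0+y_j+r^{-1}\sum_kc_{jk}y_k=\eta_j$. For $r\gg0$ these three equations define a line parametrized by $f_0$. On it,
\begin{equation}\label{eq:line}
rf_j=\eta_j-f_0+O(1/r)\qquad(j=1,2,3),
\end{equation}
where the error is an affine function of $f_0$ with coefficients $O(1/r)$. Let $x'$ and $x''$ be the points of this line with $f_3=0$ and $f_0=0$, respectively. As $r\to\infty$,
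\begin{equation}\label{eq:ends}
f_0(x')\to\eta_3,\qquad rf_1(x'),\ rf_2(x')\to\tfrac1q,\qquad rf_j(x'')\to\eta_j.
\end{equation}
So $x'$ and $x''$ converge to points of $[x,x^+)$, where all facet functions of $Q$ other than $f_0,\ldots,f_3$ are positive. For $r\gg0$, it follows that $x',x''\in Q'$, and that $f_3,g_1,g_2,g_3$ are the only defining functions of $Q'$ that vanish at $x'$. These four functions cut out a single point, so they are facet functions of $Q'$. Hence (a) holds, with vertex $x'$ and edge $[x',x'']$.

Let $o'$ be the point where $g_1=g_2=g_3=\varphi_1-\varphi_2=0$. As $g_j/r\to f_j$, we have $o'\to o$. By \eqref{eq:line},
\[
rf_3(o')\to\eta_3-f_0(o)>0,\qquad r\big(f_3(x'')-f_3(o')\big)\to f_0(o)>0.
\]
So (d) will hold for $r\gg0$ once we know that $q(x')/r\to\infty$.

\medskip
\noindent\emph{Step 4. The new denominator.}
Fix a basis of $N_1$, and use the corresponding Euclidean norms on $N_1$ and its dual. Define $\zeta\colon N_1\to\Qq$ by $\zeta(u)=u(x')-u(x)$. Evaluating at $df_1-df_3$ and $df_2-df_3$ and using \eqref{eq:ends}, we see that $\zeta\ne0$ and $\|\zeta\|=O(1/r)$.

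The function $g_2-g_1$ vanishes at $x'$, and also at $x$ because $\eta_1=\eta_2$. Hence $\zeta$ vanishes on
\[
u_r=r(df_2-df_1)+w_2-w_1\in N_1.
\]
The greatest common divisor of the coordinates of $u_r$ divides
\[
\det(u_r,df_2-df_1)=\det(w_2-w_1,df_2-df_1),
\]
a nonzero integer independent of $r$. So there is $\kappa>0$ such that, for $r\gg0$, the primitive vector on the ray of $u_r$ has norm at least $\kappa r$. As $N_1$ has rank two, every nonzero integral functional vanishing on $u_r$ has norm at least $\kappa r$ too. The functional $q\,q(x')\zeta$ is integral, so $q\,q(x')\|\zeta\|\ge\kappa r$. Thus $q(x')$ is at least a positive constant times $r^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:counter}}

\begin{proof}
Let $Q_1=\{z_0,\ldots,z_3,\varphi_1,\varphi_2\ge0\}$ and $f_j=z_j$. At each vertex, one of $z_0,\varphi_2$ and three of $z_1,z_2,z_3,\varphi_1$ vanish. Their linear parts form a basis of $N$, so $Q_1$ is canonical. We have $d\varphi_1+d\varphi_2+z_1+z_2+z_3=0$, and
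\[
x=0,\qquad q(x)=1,\qquad x^+=(4,0,0,0),\qquad o=(\tfrac32,0,0,0).
\]
Hence $Q_1$ is marked. By Proposition \ref{prop:cut}, there are marked polytopes $Q_1\supseteq Q_2\supseteq\cdots$ such that the positive numbers $h(Q_k)$ strictly decrease.

Let $X_k$ be the toric variety of a projective simplicial refinement of the normal fan of $Q_k$ with no new rays (see \cite{CLS11} for the toric facts used here). It is $\Qq$-factorial, and it has canonical singularities by \eqref{eq:can}. Its invariant prime divisors $D_f$ correspond to the facet functions $f$ of $Q_k$. Put
\[
H_k=\sum_ff(0)D_f,\qquad\Delta_k=\sum_{f\ne\varphi_1,\varphi_2}D_f.
\]
The pair $(X_k,\Delta_k)$ is lc. The divisor $H_k$ is integral. It is big and nef, being the pullback of the ample $\Qq$-divisor with polytope $Q_k$. For $t>0$, the divisor
\[
K_{X_k}+\Delta_k+tH_k\sim_\Rr tH_k-D_{\varphi_1}-D_{\varphi_2}
\]
is pseudo-effective if and only if its polytope is nonempty. This means that some $z\in Q_k$ satisfies $t\varphi_1(z)\ge1$ and $t\varphi_2(z)\ge1$. Therefore
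\[
\tau(X_k,\Delta_k;H_k)=\frac1{h(Q_k)},
\]
which is strictly increasing. For $n>4$, take the product with $n-4$ copies of $(\Pp^1,\{0\}+\{\infty\})$ polarized by $\mathcal O(1)$. This does not change the thresholds.
\end{proof}

\end{document}
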